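\documentclass[reqno,11pt,centertags]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Essential Self-Adjointness of Polyharmonic Operators]{An Elementary Approach to Essential Self-Adjointness of Homogeneous Polyharmonic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gesztesy and Hunziker that $\big((-\Delta)^2+c|x|^{-4}\big)\big|_{C_0^\infty(\bbR^n\backslash\{0\})}$ is essentially self-adjoint in $L^2(\bbR^n;d^nx)$ precisely when
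\[
c\geq\begin{cases}3(n+2)(6-n), & 2\leq n\leq 5,\\ -(n+4)n(n-4)(n-8)/16, & n\geq 6.\end{cases}
\]
A single Fourier multiplier on the line shows that the excluded coupling constants are the real values of explicit polynomials on a strip, and these values are found by completing a square. The same method yields their sharp result for $(-\Delta)^3+c|x|^{-6}$ in all dimensions $n\geq2$, and their island of non-essential self-adjointness for $(-\Delta)^5+c|x|^{-10}$ in dimension $20$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A strongly singular potential may or may not force one to impose boundary conditions at the singularity. For polyharmonic operators the model problem is to decide when
\begin{equation}\label{1.1}
T_m(c)=\big((-\Delta)^m+c|x|^{-2m}\big)\big|_{C_0^\infty(\bbR^n\backslash\{0\})},\quad m,n\in\bbN,\; n\geq2,\; c\in\bbR,
\end{equation}
is essentially self-adjoint in $L^2(\bbR^n;d^nx)$, that is, when its closure is self-adjoint. For $m=1$ the answer, $c\geq-n(n-4)/4$, is classical (see \cite{KW72}, \cite{Si73}). For $m=2$, Okazawa, Tamura, and Yokota \cite{OTY11} obtained sufficient conditions for self-adjointness by perturbation theory. The sharp result is due to Gesztesy and Hunziker \cite[Theorem~3.2]{GH24}:
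\begin{equation}\label{1.2}
\begin{split}
&\text{$T_2(c)$ is essentially self-adjoint if and only if}\\
&\quad c\geq\begin{cases}3(n+2)(6-n), & 2\leq n\leq 5,\\ -(n+4)n(n-4)(n-8)/16, & n\geq 6.\end{cases}
\end{split}
\end{equation}
They also found the threshold for $m=3$, and showed that for $m=5$, $n=20$, the admissible constants $c$ do not form a half-line \cite[Theorems~4.3, 4.4]{GH24}. The purpose of this note is to prove these three results by simpler means.

The proof in \cite{GH24} has an analytic and an algebraic part. The analytic part is a root-counting criterion taken from Gesztesy, Hunziker, and Teschl \cite{GHT25}, which rests on Kodaira's decomposition principle for deficiency indices and on the Frobenius theory of regular singular points. The algebraic part follows the indicial roots as $c$ varies, with the help of Hurwitz determinants and Orlando's formula. For $m=5$ it also uses computer-generated discriminants and numerically computed roots.

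We replace both parts. In the variable $s=\ln|x|$, the quadratic form of the adjoint $T_m(c)^*$ splits into forms of constant coefficient operators on the line. If the indicial polynomials have no zeros in a certain strip, each of these operators is inverted by a real Fourier multiplier, so the form is real. If there is a zero in the strip, one integration shows that $T_m(c)^*$ is not symmetric. Next, since $c$ enters the indicial polynomial only as an additive constant, there is no need to follow any roots: it is enough to list the real values that a fixed polynomial takes on the strip.

The strip criterion itself is not new. For elliptic cone operators on compact manifolds it is due to Lesch \cite{Le97}; see also Gil and Mendoza \cite[Sect.~3]{GM03}, who study the boundary pairing between reflected indicial roots, and Krainer \cite{Kr21}, who treats dilation invariant operators through the generator of dilations. Comparing solutions in differently weighted spaces goes back to Kondrat'ev \cite{Ko67}. The logarithmic substitution is the Emden--Fowler transform, used for Rellich inequalities in \cite{CM12}, and adding the arguments of the factors of a polynomial, as we do for $m=5$, is a standard device in stability theory. Our contribution is the short proof of the criterion for \eqref{1.1} and the direct computation of the excluded constants. No result of the papers just cited is used below.

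Section \ref{s2} proves the criterion and Section \ref{s3} deduces \eqref{1.2}. Section \ref{s4}, which is not needed for \eqref{1.2}, treats $m=3$ and $m=5$. Scalar products are linear in the second argument, and $\bbN_0=\bbN\cup\{0\}$.

\section{A Strip Criterion for Essential Self-Adjointness}\label{s2}

For $m\in\bbN$ and $\nu\geq0$ introduce the even real polynomial
\begin{equation}\label{2.1}
P_{m,\nu}(w)=\prod_{j=1}^m\big[(\nu+m+1-2j)^2-w^2\big]
\end{equation}
and the set
\begin{equation}\label{2.2}
B_{m,\nu}=\bbR\cap\{-P_{m,\nu}(w)\,|\,w\in\bbC,\;|\Re(w)|<m\}.
\end{equation}

Write $x=r\omega$ with $r=e^s$, $\omega\in\bbS^{n-1}$, and let $\partial=d/ds$. If $Y$ is a spherical harmonic of degree $\ell$ and $\nu=\ell+(n-2)/2$, then for $a\in\bbR$,
\[
-\Delta\big(r^av(s)Y(\omega)\big)=r^{a-2}\big(\big[\nu^2-(\partial+a+(n-2)/2)^2\big]v\big)(s)\,Y(\omega).
\]
Apply this $m$ times, starting from $a=m-n/2$. The numbers $b_j=m+1-2j$ are symmetric about $0$, so $\prod_j[\nu^2-(w+b_j)^2]=P_{m,\nu}(w)$. Hence
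\begin{equation}\label{2.3}
\big((-\Delta)^m+c|x|^{-2m}\big)\big(r^{m-n/2}\,v\,Y\big)=r^{-m-n/2}\,(Q(\partial)v)\,Y,\quad Q=P_{m,\nu}+c.
\end{equation}

\begin{theorem}\label{t2.1}
Let $m,n\in\bbN$, $n\geq2$, and $c\in\bbR$. Then $T_m(c)$ is essentially self-adjoint if and only if $c\notin B_{m,\nu}$ for all $\nu\in(n-2)/2+\bbN_0$.
\end{theorem}

\begin{proof}
Put $T=T_m(c)$. The adjoint $T^*$ acts in the sense of distributions on $\bbR^n\backslash\{0\}$, and its domain consists of all $u\in L^2$ whose image lies in $L^2$. The operator $T$ is essentially self-adjoint if and only if $T^*$ is symmetric, that is, $(u,T^*u)\in\bbR$ for all $u\in\dom(T^*)$.

Fix a real orthonormal basis $\{Y\}$ of $L^2(\bbS^{n-1})$ consisting of spherical harmonics, and expand
\[
u=r^{m-n/2}\sum_Yv_Y(s)Y(\omega),\quad T^*u=r^{-m-n/2}\sum_Yg_Y(s)Y(\omega).
\]
Applying \eqref{2.3} to test functions gives $g_Y=Q(\partial)v_Y$ as distributions, where $Q$ corresponds to the degree of $Y$. Since $d^nx=r^n\,ds\,d\omega$, Parseval's identity yields
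\begin{equation}\label{2.4}
e^{ms}v_Y,\;e^{-ms}g_Y\in L^2(\bbR),\qquad(u,T^*u)=\sum_Y\int_\bbR\overline{v_Y}\,g_Y\,ds.
\end{equation}

\emph{Sufficiency.} Suppose that no $Q$ has a zero in $|\Re(w)|<m$, and let $u\in\dom(T^*)$. We may assume that $u$ has bounded support. Indeed, let $\phi\in C_0^\infty(\bbR^n)$ equal $1$ near $0$ and put $u_\infty=(1-\phi)u$. Interior elliptic regularity gives $u\in H^{2m}_{\rm loc}(\bbR^n\backslash\{0\})$, so $(-\Delta)^mu_\infty\in L^2(\bbR^n)$. Thus $u_\infty$ lies in $H^{2m}(\bbR^n)$ and vanishes near $0$. It therefore belongs to $\dom(\overline T)$, and subtracting it from $u$ does not change the imaginary part of $(u,T^*u)$.

Fix $Y$ and drop the subscript. Now $v$ and $g$ vanish for large $s$, so $g\in L^2(\bbR)$ by \eqref{2.4}. The polynomial $Q(ip)$, $p\in\bbR$, is real and has no zeros. Hence the Fourier multiplier $G$ with symbol $1/Q(ip)$ is bounded and self-adjoint in $L^2(\bbR)$. The difference $h=v-Gg$ satisfies
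\begin{equation}\label{2.5}
Q(\partial)h=0,\quad h\in L^2((0,\infty)),\quad e^{ms}h\in L^2((-\infty,0)).
\end{equation}
The solutions of \eqref{2.5} form a finite-dimensional space of smooth functions that is invariant under translations, and hence under $\partial$. If this space were nonzero, it would contain an eigenfunction $e^{ws}$ of $\partial$. Then \eqref{2.5} would give $Q(w)=0$ and $-m<\Re(w)<0$, contrary to our assumption. So $v=Gg$, and each term $\int\overline v\,g\,ds=(Gg,g)$ in \eqref{2.4} is real.

\emph{Necessity.} Suppose that $Q(w)=0$ and $|\Re(w)|<m$, where $Q$ corresponds to some $Y$. Then also $Q(-\overline w)=0$. Write $Q(z)=(z-w)R(z)$. By undetermined coefficients, $R(\partial)h=e^{ws}$ has a solution $h$ that is a polynomial times $e^{ws}$; in particular, $Q(\partial)h=0$. Take a real $\chi\in C^\infty(\bbR)$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$, and set
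\[
v_1(s)=\chi(s)h(s),\quad v_2(s)=\chi(s-2)e^{-\overline ws},\quad u_k=r^{m-n/2}v_kY.
\]
Since $e^{ms}v_k\in L^2(\bbR)$ and $Q(\partial)v_k\in C_0^\infty(\bbR)$, both $u_k$ lie in $\dom(T^*)$. The supports of $Q(\partial)v_2$ and $v_1$ are disjoint, so $(T^*u_2,u_1)=0$. On the other hand,
\[
(u_2,T^*u_1)=\int_\bbR e^{-ws}(\partial-w)R(\partial)v_1\,ds=\Big[e^{-ws}R(\partial)v_1\Big]_{-\infty}^{\infty}=-1.
\]
Thus $T^*$ is not symmetric.
\end{proof}

\begin{remark}
Multiple zeros and zeros on the boundary of the strip required no separate treatment. For $m=1$ one reads off $B_{1,\nu}=(-\infty,1-\nu^2)$, which gives the classical condition $c\geq-n(n-4)/4$. \hfill$\diamond$
\end{remark}

\section{The Biharmonic Operator $(-\Delta)^2+c|x|^{-4}$}\label{s3}

\begin{theorem}[{\cite[Theorem~3.2]{GH24}}]\label{t3.1}
Let $n\geq2$. Then $T_2(c)$ is essentially self-adjoint in $L^2(\bbR^n;d^nx)$ if and only if
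\begin{equation}\label{3.1}
c\geq\begin{cases}3(n+2)(6-n), & 2\leq n\leq 5,\\ -(n+4)n(n-4)(n-8)/16, & n\geq 6.\end{cases}
\end{equation}
For $c=0$ this holds exactly when $n\geq8$.
\end{theorem}

\begin{proof}
With $b=\nu^2+1$, completing the square gives
\[
-P_{2,\nu}(w)=4\nu^2-(w^2-b)^2.
\]
For $w=\xi+i\eta$ with $|\xi|<2$, this is real in exactly two situations:
\begin{itemize}
\item[(i)] $w^2$ is real. Then $w^2$ ranges over $(-\infty,4)$.
\item[(ii)] $w^2-b$ is purely imaginary and nonzero. Then $\eta^2=\xi^2-b$, the value is $4\nu^2+4\xi^2(\xi^2-b)$, and $\xi^2$ ranges over $(b,4)$.
\end{itemize}
If $b\geq4$, then (ii) does not occur, and (i) gives the values $(-\infty,4\nu^2-(b-4)^2)$. If $b<4$, then (i) gives $(-\infty,4\nu^2]$ and (ii) gives $(4\nu^2,4\nu^2+16(4-b))$. Hence
\[
B_{2,\nu}=(-\infty,\gamma_2(\nu)),\quad\gamma_2(\nu)=\begin{cases}48-12\nu^2, & \nu^2<3,\\ 16-(\nu^2-5)^2, & \nu^2\geq3.\end{cases}
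\]
At $\nu=0,\frac12,1,\frac32,2,\frac52$ the values of $\gamma_2$ are $48,45,36,21,15,\frac{231}{16}$, and $\gamma_2$ decreases for $\nu\geq\frac52$. So $\gamma_2$ decreases along $\frac12\bbN_0$. By Theorem \ref{t2.1}, $T_2(c)$ is essentially self-adjoint if and only if $c\geq\gamma_2((n-2)/2)$, which is \eqref{3.1}.
\end{proof}

\section{The Polyharmonic Cases $m=3$ and $m=5$}\label{s4}

For $m=3$ the same computation is carried out with a cubic in place of a quadratic.

\begin{theorem}[{\cite[Theorem~4.3]{GH24}}]\label{t4.1}
Let $n\geq2$. Then $T_3(c)$ is essentially self-adjoint in $L^2(\bbR^n;d^nx)$ if and only if
\[
c\geq\frac{64}{27}\Big(7112+504n-126n^2+(236+12n-3n^2)\sqrt{964+60n-15n^2}\Big)
\]
when $2\leq n\leq9$, and if and only if
\[
c\geq-(n+8)(n+4)n(n-4)(n-8)(n-12)/64
\]
when $n\geq10$. For $c=0$ this holds exactly when $n\geq12$.
\end{theorem}

\begin{proof}
Let $\nu\in\frac12\bbN_0$, and put $t=w^2-\nu^2$ and $\xi_0=9-\nu^2$. Then
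\[
-P_{3,\nu}(w)=q(t):=t\big[(t-4)^2-16\nu^2\big],
\]
and the strip $|\Re(w)|<3$ is mapped onto the region $\{t=\xi+i\eta\,|\,\eta^2<36(\xi_0-\xi)\}$. By Taylor's formula,
\[
q(\xi+i\eta)=q(\xi)-\tfrac12\eta^2q''(\xi)+i\eta\big[q'(\xi)-\eta^2\big].
\]
This is real exactly when $\eta=0$ or $\eta^2=q'(\xi)$. Therefore
\begin{equation}\label{4.1}
B_{3,\nu}=q((-\infty,\xi_0))\cup\{f(\xi)\,|\,0<q'(\xi)<36(\xi_0-\xi)\},
\end{equation}
where $f(\xi)=q(\xi)-\frac12q'(\xi)q''(\xi)=8(4-\xi)[(\xi-2)^2-4\nu^2]$. We record that
\[
q(\xi_0)=(\nu^2-1)(\nu^2-9)(25-\nu^2),\quad q'(\xi_0)=3\xi_0^2-128,\quad q''(\xi)=6\xi-16.
\]

First let $\nu\geq4$, so that $\xi_0\leq-7$. Then $q'(\xi_0)>0$, and $q''<-36$ on $(-\infty,\xi_0]$. Hence $q'(\xi)>36(\xi_0-\xi)$ for $\xi<\xi_0$. The second set in \eqref{4.1} is empty, and $B_{3,\nu}=(-\infty,q(\xi_0))$.

Now let $\nu\leq7/2$, and let $\xi_1<8/3<\xi_2$ be the zeros of $q'$. As $\xi_0\geq-13/4$, either $\xi_0>8/3$ or $q'(\xi_0)<0$. In both cases $\xi_1<\xi_0$. So the first set in \eqref{4.1} contains $(-\infty,q(\xi_1)]$ and is bounded above by $\max\{q(\xi_1),q(\xi_0)\}$. Moreover, the quadratic
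\[
q'(\xi)-36(\xi_0-\xi)=3\xi^2+20\xi+20\nu^2-308
\]
is negative at $\xi_1$. Its smaller zero
\[
\xi_*=-(10+\rho)/3,\quad\rho=\sqrt{1024-60\nu^2},
\]
thus lies to the left of $\xi_1$. The points $\xi$ occurring in the second set are those of $(\xi_*,\xi_1)$, and possibly some points beyond $\xi_2$. We have $f=q$ at $\xi_1,\xi_2$, and $f'=-2q'-\frac12(q'')^2<0$ wherever $q'>0$. So $(\xi_*,\xi_1)$ contributes the interval $(q(\xi_1),f(\xi_*))$, while points beyond $\xi_2$ contribute only values below $q(\xi_2)<q(\xi_1)$. Finally,
\begin{equation}\label{4.2}
f(\xi_*)=\tfrac{256}{27}(22+\rho)(40-3\nu^2+\rho)
\end{equation}
decreases in $\nu$ and equals $7488$ at $\nu=7/2$, whereas $|q(\xi_0)|\leq12\cdot9\cdot25<7488$. Hence $B_{3,\nu}=(-\infty,f(\xi_*))$.

In both cases $B_{3,\nu}$ is a half-line $(-\infty,\gamma_3(\nu))$. The function $\gamma_3$ decreases to $7488$ for $\nu\leq7/2$, takes the values $945$ and $65835/64$ at $\nu=4$ and $\nu=9/2$, and decreases from $0$ for $\nu\geq5$. Thus $\gamma_3(\nu+1)\leq\gamma_3(\nu)$, and Theorem \ref{t2.1} gives the condition $c\geq\gamma_3((n-2)/2)$. Substituting $\nu=(n-2)/2$ into \eqref{4.2} and into $q(\xi_0)$ yields the stated formulas.
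\end{proof}

For $m=5$ and $n=20$, one bound on a sum of five angles disposes of all nonzero angular momenta.

\begin{theorem}[{\cite[Theorem~4.4]{GH24}}]\label{t4.2}
Let $n=20$. Then $T_5(c)$ is essentially self-adjoint in $L^2(\bbR^{20};d^{20}x)$ if and only if $c\in[0,\beta]\cup[\gamma,\infty)$. Here $\beta\approx1.0436\times10^{10}$ and $\gamma\approx1.8324\times10^{10}$ are the two real zeros of
\begin{equation}\label{4.3}
\begin{split}
&3125z^4-83914629120000z^3+429438995162964368031744z^2\\
&\quad+1045471534388841527438982355353600z\\
&\quad+629847004905001626921946285352115240960000.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Here $\nu\in9+\bbN_0$ and $P_{5,\nu}(w)=\prod_a(a^2-w^2)$, where $a$ runs through $\nu-4$, $\nu-2,\dots,\nu+4$. In particular, $a\geq5$. The points of the strip with $w^2$ real contribute $(-\infty,-P_{5,\nu}(5))$ to $B_{5,\nu}$. This interval equals $(-\infty,0)$ for $\nu=9$ and is contained in it for $\nu\geq10$.

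By symmetry it remains to consider $w=\xi+i\eta$ with $0<\xi<5$ and $\eta>0$. For $0\leq\xi\leq5$ and $\eta>0$ one has
\[
P_{5,\nu}(w)=|P_{5,\nu}(w)|e^{-i\theta(w)},\quad\theta(w)=\sum_a\arctan\frac{2\xi\eta}{a^2-\xi^2+\eta^2}.
\]
The function $\theta$ vanishes at $\xi=0$ and is strictly increasing in $\xi$. Since
\[
|a^2-w^2|^2=(a^2-\xi^2-\eta^2)^2+4a^2\eta^2\geq4a^2\eta^2,
\]
the sine of the term indexed by $a$ is at most $5/a$. For $\nu\geq10$ this gives
\[
\theta\leq\sum_{a=6,8,10,12,14}\arcsin(5/a)<57^\circ+39^\circ+30^\circ+25^\circ+21^\circ<\pi.
\]
So there are no further real values, and $B_{5,\nu}\subseteq(-\infty,0)$.

Let $\nu=9$. Now $\theta<\pi/2+\pi$, so further real values occur exactly where $\theta=\pi$. Multiplying out
\[
-P_{5,9}(5+2z)=2^{10}z\prod_{k=1}^4(k-z)\prod_{k=5}^9(k+z)
\]
gives $-P_{5,9}(5+2i\sqrt\sigma)=2^{10}\big[C(\sigma)+5i\sqrt\sigma\,J(\sigma)\big]$ for $\sigma>0$, where
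\begin{align*}
C(\sigma)&=-\sigma^5+170\sigma^4+6727\sigma^3+88780\sigma^2+485424\sigma,\\
J(\sigma)&=5\sigma^4+70\sigma^3-931\sigma^2-9060\sigma+72576.
\end{align*}
One has $J(6)=6300$, $J(8)=-3168$, and $J(10)=8876$. By Descartes' rule of signs, $J$ has exactly two positive zeros $\sigma_1<\sigma_2$, and it is negative between them (numerically, $\sigma_1\approx6.9125$ and $\sigma_2\approx9.0889$). With $\eta_k=2\sqrt{\sigma_k}$, it follows that $\theta(5+i\eta)>\pi$ if and only if $\eta_1<\eta<\eta_2$.

By monotonicity in $\xi$, the set where $\theta=\pi$ and $0<\xi<5$ is therefore the graph of a continuous function of $\eta\in(\eta_1,\eta_2)$. This is an open arc with endpoints $5+i\eta_1$ and $5+i\eta_2$. All zeros of $P_{5,9}$ are real, hence so are those of its derivative. Thus $-P_{5,9}$ is real and locally injective along the arc, and so it is strictly monotone there. Its values at the endpoints are
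\[
\beta=2^{10}C(\sigma_1),\quad\gamma=2^{10}C(\sigma_2),
\]
and $0<\beta<\gamma$ because $\beta=|P_{5,9}(5+i\eta_1)|$, $\gamma=|P_{5,9}(5+i\eta_2)|$, and $|P_{5,9}(5+i\eta)|$ increases with $\eta$. Hence $B_{5,9}=(-\infty,0)\cup(\beta,\gamma)$, and Theorem \ref{t2.1} gives the asserted range of $c$.

Only the identification with \eqref{4.3} is left. Division by $J$ shows that, at the four zeros of $J$,
\[
2^{10}C(\sigma)=\tfrac{344064}{5}\big(59\sigma^3+1804\sigma^2+12401\sigma-39744\big).
\]
By Newton's identities, the elementary symmetric functions of the four values of the last cubic are
\[
390228,\quad\frac{3627630209664}{125},\quad-1026725862629376,\quad8988932682842112000.
\]
This shows that \eqref{4.3} equals $3125\prod_{J(\sigma)=0}\big(z-2^{10}C(\sigma)\big)$, so it vanishes at $\beta$ and $\gamma$. By Descartes' rule it has no other positive zeros. At $z=-10^9y$ with $y\geq0$, its value divided by $10^{41}$ exceeds
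\[
0.8y^3+4.2y^2-10.5y+6.2\geq4.2y^2-8.1y+4.6>0,
\]
where we used $y^3\geq3y-2$. So $\beta$ and $\gamma$ are its only real zeros.
\end{proof}

\end{document}
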